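# Exact Scattering States from Classical Trajectories: Convergent Relaxation for Discontinuous Potentials in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trahan and Poirier [J. Chem. Phys. **124**, 034115 (2006)] obtained stationary scattering states of one-dimensional step potentials by relaxation along classical trajectories, without a quantum potential. Here, a trajectory method of this kind is constructed for every bounded potential of compact support, in any dimension and at every positive energy. The trajectories are straight lines, their coupling is local, and no spatial derivative is evaluated. Exponential convergence to the exact state is proved, with explicit constants. Outside an arbitrarily small fraction of energies, the relaxation time grows only polynomially with $1/\hbar$, however strongly the potential traps. By contrast, the original spawning rule is shown to diverge for a three-step potential, and its constant velocity successor to have an exponentially small asymptotic rate for a double barrier. A modified spawning rule, with the original trajectories and limiting components, is proved to converge for any number of steps.

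## I. INTRODUCTION

Trajectory methods for the Schrödinger equation are attractive because they describe quantum dynamics in local, nearly classical terms. Those based on Bohmian mechanics [1,2] pay for this with a quantum potential, which requires spatial derivatives of the amplitude and is unstable near nodes. Scattering problems are especially affected, since incident and reflected waves interfere.

Poirier's bipolar approach [3] avoids the difficulty by splitting the wavefunction into counter-propagating components. Trahan and Poirier [4], hereafter TP, adapted it to scattering by one-dimensional (1D) piecewise constant potentials. Their trajectories are classical, and spawn reflected and transmitted trajectories at each step. TP demonstrated convergence for one and two steps, and stated that the analysis extends to any number.

Their sequel [5] treats continuous potentials. It introduces constant velocity trajectories to handle tunneling, and notes that convergence of this version is unproved. Later work improved the algorithm [6] and extended the bipolar approach to coupled surfaces [7], wavepackets and multidimensional systems [8]. We know of no convergence bound in this literature that covers general potentials with tunneling. The underlying multiple reflection series goes back to Bremmer, and Atkinson studied its convergence [9]. Exact expansions in classical paths were given by Balian and Bloch [10], and the extent to which extremal paths alone suffice has recently been debated [11].

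Convergent iterations are known for the static Lippmann–Schwinger equation. They apply a global operator at each step, and typically use spectral information [12,13] or absorption [14]. The time-domain WaveHoltz method requires spatial derivatives; its convergence in all of space has been proved for constant coefficients [15].

This paper retains the local, derivative-free character of the TP method and obtains three results.

1. A modified spawning rule converges exponentially to the TP decomposition for any number of steps (Sec. II C). The original rule can diverge (Sec. IV A).
2. A constant velocity version converges exponentially for every bounded, compactly supported potential, in every dimension and at every positive energy (Sec. II D). This is the main result.
3. At most energies, its relaxation time is polynomial in $1/\hbar$ (Sec. IV B). Even in 1D, its asymptotic rate can be exponentially larger than that of Ref. 5 (Sec. IV C).

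Several ingredients are borrowed. Damping toward a running average is the selective frequency damping of fluid mechanics [16]. The variables of Sec. II C are those of boundary integral methods for transmission problems [17]. Retarded volume integrals occur in the time-domain Lippmann–Schwinger equation [18]. That trapping is harmless at most frequencies was shown by Lafontaine, Spence and Wunsch [19], and Appendix B obtains the version needed here from a weak-type estimate of Naboko's kind [20]. The contributions of this paper are the two trajectory schemes, their convergence bounds, and the negative results on the earlier schemes.

## II. THEORY

### A. Background

#### 1. Units and notation

Let $V$ be a real potential that vanishes in the incident asymptote, and let $E>0$. Lengths are measured in units of $\hbar/\sqrt{2mE}$ and times in units of $\hbar/2E$. The factor $e^{-iEt/\hbar}$ is omitted. A free particle then has unit speed and unit wavenumber, and

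$$(-\nabla^2-1+U)\Psi=0,\qquad U=V/E. \tag{1}$$

For a bounded operator $A$, write $\operatorname{Im}A=(A-A^\dagger)/2i$. If $\operatorname{Im}A\ge c>0$, then $A$ is invertible and $\|A^{-1}\|\le 1/c$.

#### 2. Bipolar relaxation schemes

Let steps at $x_1<\dots<x_l$ divide the line into regions $j=0,\dots,l$, with $U=U_j\neq1$ in region $j$. Each wavenumber $k_j=\sqrt{1-U_j}$ is positive or positive imaginary, and $k_0=1$. A trajectory crosses an interior region in time $\tau_j$, and its amplitude is multiplied by $P_j$, where

$$\tau_j=\frac{x_{j+1}-x_j}{|k_j|},\qquad P_j=e^{ik_j(x_{j+1}-x_j)}. \tag{2}$$

In forbidden regions this is the analytic continuation prescription of TP. On meeting a step from $k$ to $k'$, a TP trajectory spawns reflected and transmitted trajectories with factors

$$R=\frac{k-k'}{k+k'}\qquad\text{and}\qquad 1+R. \tag{3}$$

The constant velocity scheme [5] instead uses trajectories with $dx/dt=\pm1$, along which

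$$\frac{d\Psi_\pm}{dt}=i\Psi_\pm-\frac i2U\Psi,\qquad \Psi=\Psi_++\Psi_-. \tag{4}$$

### B. Relaxation with local memory

Both schemes impose their local scattering condition at every instant. We instead store an amplitude $b$ at each scattering point, and let the local violation $\mathcal R$ of that condition drive it. Two running averages, $\mu_1$ and $\mu_2$, are stored at the same point:

$$\begin{aligned}
T\,\partial_t\mu_1&=b-\mu_1,\\
T\,\partial_t\mu_2&=\gamma\,(b-\mu_2),\\
T\,\partial_t(b+\mu_1+\mu_2)&=i\mathcal R/N .
\end{aligned}\tag{5}$$

All three vanish for $t\le0$. The constants $T$ and $N$ are specified below, and $0<\gamma\le1$ is arbitrary.

In both applications, $b$ lies in a Hilbert space. For $t>0$, the residual $\mathcal R/N$ is a constant vector $-f$ plus a time-invariant linear function of the histories of $b$ and $\mu_1$. This function is bounded in the supremum norm. Picard iteration therefore gives a unique solution, of at most exponential growth.

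Put $s=t/T$ and $\hat b(w)=\int_0^\infty e^{iws}b\,ds$. Define the operator $B(w)$ by $\hat{\mathcal R}/N=B(w)\hat b-if/w$. Equation (5) becomes

$$F(w)\hat b=\frac{if}{w},\qquad F(w)=w+h_1(w)+h_\gamma(w)+B(w),\qquad h_\gamma(w)=\frac{i\gamma w}{w+i\gamma}. \tag{6}$$

On the real axis, $\operatorname{Im}h_\gamma$ is positive except at $w=0$. The averages thus absorb transients without altering the stationary state.

We require three conditions:

1. $B$ is analytic for $\operatorname{Im}w>-1/2$, with $\|B\|\le1.1$ and $\|B'\|\le1/2$ there.
2. $\operatorname{Im}B(\xi)\ge-\tfrac12\min(1,\xi^2)$ for real $|\xi|\le4$.
3. $B(0)$ is invertible.

Define

$$\kappa=\|B(0)^{-1}\|,\qquad g=\min\Big(\gamma,\frac1{\gamma\kappa^2}\Big),\qquad b_\infty=B(0)^{-1}f. \tag{7}$$

Appendix A proves that *under conditions 1–3, for every $\gamma\in(0,1]$ and $t\ge0$,*

$$\|b(t)-b_\infty\|+T\|\partial_t\mu_1(t)\|\le7000\,g^{-3/2}\exp\Big(-\frac{gt}{1024\,T}\Big)\|f\|. \tag{8}$$

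Two elementary facts will be used to verify the conditions. First, $|h_1|\le1$ and $|h_1'|\le4$ for $\operatorname{Im}w\ge-1/2$. Second, $|\xi-h_1(\xi)|=\xi^2/\sqrt{1+\xi^2}$ for real $\xi$, so that

$$\frac{8\xi^2}{900}+\frac{|\xi-h_1(\xi)|}{15}\le\frac12\min(1,\xi^2)\qquad(|\xi|\le4). \tag{9}$$

### C. Basic application: multiple step systems

#### 1. The spawning rule

Take $l\ge2$, since a single step needs no relaxation. At step $j$, store $b_j=(\alpha_j,\beta_j)$, the current estimates of $\Psi(x_j)$ and $\Psi'(x_j)$. The step continually emits right- and left-moving trajectories with amplitudes

$$O_j^+=\frac12\Big(\alpha_j+\frac{\beta_j}{ik_j}\Big),\qquad O_j^-=\frac12\Big(\alpha_j-\frac{\beta_j}{ik_{j-1}}\Big). \tag{10}$$

These propagate by Eq. (2), with one modification. The amplitude carried across a *forbidden* interior region is computed from $b+\tau\,\partial_t\mu_1$ in place of $b$, where $\tau$ is the crossing time.

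Let $I_j^+$ and $I_j^-$ be the right- and left-moving amplitudes arriving at step $j$. Left incidence means $I_1^+=1$ and $I_l^-=0$. The residual consists of the jumps in $\Psi'$ and $-\Psi$ implied by these arrivals and Eq. (10):

$$\mathcal R_j=\begin{pmatrix}\frac i2(k_{j-1}+k_j)\,\alpha_j-ik_{j-1}I_j^+-ik_jI_j^-\\[3pt] \frac i2(k_{j-1}^{-1}+k_j^{-1})\,\beta_j+I_j^+-I_j^-\end{pmatrix}. \tag{11}$$

Setting $\mathcal R_j=0$ at each instant would give Eq. (3). We use Eq. (5) instead, with

$$T=30\max_j\tau_j,\qquad N=3K,\qquad K=\max_j\max(|k_j|,|k_j|^{-1}).$$

**Result 1.** *For any number of steps, and any $E>0$ different from the step heights, conditions 1–3 hold in $\mathbb C^{2l}$. The components converge to the TP components of the exact scattering state, at the rate in Eq. (8).*

#### 2. Proof of convergence

The matrix $NB(w)$ is block tridiagonal. Its diagonal blocks are constant and have norm at most $K$. The two blocks linking the ends of region $j$ are constant matrices, of norm $(|k_j|+|k_j|^{-1})/2\le K$, multiplied by

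$$P_j(w)=P_j\,e^{i\vartheta_jw}\times\begin{cases}1&\text{(allowed)},\\ 1-i\vartheta_jh_1(w)&\text{(forbidden)},\end{cases}\qquad \vartheta_j=\frac{\tau_j}{T}\le\frac1{30}.$$

For $\operatorname{Im}w\ge-1/2$ we have $|P_j(w)|<1.06$ and $|P_j'(w)|<0.18$. This gives condition 1.

For condition 2, split $\langle b,NBb\rangle$ by regions. Consider an interior region with wavenumber $k$, factor $P$, and end values $(\alpha,\beta)$ and $(\alpha',\beta')$. It contributes

$$\begin{aligned}&\frac i2\Big[k(|\alpha|^2+|\alpha'|^2)+\frac{|\beta|^2+|\beta'|^2}{k}\Big]\\ &-\frac{iP}{2k}\Big[(k\bar\alpha-i\bar\beta)(k\alpha'+i\beta')+(k\bar\alpha'+i\bar\beta')(k\alpha-i\beta)\Big].\end{aligned} \tag{12}$$

For $k>0$, put $X_\pm=k\alpha\pm i\beta$ and $X'_\pm=k\alpha'\pm i\beta'$. Expression (12) becomes

$$\frac{i}{4k}\Big[|X_+|^2+|X_-|^2+|X'_+|^2+|X'_-|^2-2P\big(\bar X_+X'_++\bar X'_-X_-\big)\Big].$$

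Its imaginary part is nonnegative when $|P|\le1$, as is the case for real $w$. For imaginary $k$ and real $P$, expression (12) is real. Each outer region contributes $\frac i2(k|\alpha|^2+|\beta|^2/k)$, whose imaginary part is also nonnegative.

Hence $\operatorname{Im}B(\xi)$ would be nonnegative if each forbidden factor $P_j(\xi)$ were replaced by the real number $P_j$. Since $|e^{iv}(1-iv)-1|\le v^2/2$ for real $v$, this replacement changes $B(\xi)$ in norm by at most

$$\frac{\xi^2}{1800}+\frac{|\xi-h_1(\xi)|}{30}.$$

Condition 2 follows from Eq. (9).

If $B(0)b=0$, the components join into a $C^1$ solution of Eq. (1) with no incident wave. Its flux is $-|O_1^-|^2$ on the left and nonnegative on the right. Flux conservation gives $O_1^-=0$, so the solution vanishes identically and all $O_j^\pm=0$. Because $k_{j-1}+k_j\ne0$, Eq. (10) gives $b=0$. This proves condition 3.

Finally, at $b=b_\infty$ all jumps vanish and $I_1^+=1$. The limit is therefore the left-incident scattering state. ∎

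### D. General application: arbitrary potentials in $d$ dimensions

#### 1. Need for infinitely many components

For $d\ge2$, no finite system of the type (4) is exact. To see this, consider a ball in which $U=0$. Suppose that finitely many stationary components, with constant real velocities $v_j\neq0$, obey

$$v_j\cdot\nabla\Psi_j=\sum_nC_{jn}\Psi_n$$

there, with a constant matrix $C$. By Cramer's rule, every linear combination of the components is annihilated by $\Pi(-i\nabla)$, where $\Pi(p)=\det[i\operatorname{diag}(v_j\cdot p)-C]$.

Suppose one such combination equals an outgoing spherical wave centered outside the ball. By analyticity, $\Pi(-i\nabla)$ annihilates that wave everywhere away from its center. The far field then shows that $\Pi$ vanishes on the unit sphere, so $|p|^2-1$ divides $\Pi$. Comparing leading terms, $|p|^2$ divides $\prod_jv_j\cdot p$. Then $|p|^2$ has a real linear factor and vanishes at a nonzero real $p$, which is impossible.

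We therefore use one component for each direction.

#### 2. The multipolar decomposition

Let $U$ be measurable, with $|U|\le U_{\max}$. Let it vanish outside a region of interest $\Omega$ of diameter $D\ge1$. Write $U=Su^2$, with $u=|U|^{1/2}$ and $S(x)=\pm1$. The outgoing free Green's function at wavenumber $z$ is

$$G_z(r)=\frac i4\Big(\frac{z}{2\pi r}\Big)^{d/2-1}H^{(1)}_{d/2-1}(zr)\equiv e^{izr}a(r,z). \tag{13}$$

For an incident free wave $\Psi_0$, the exact state solves the Lippmann–Schwinger equation $\Psi_{\rm ex}=\Psi_0-G_1*(U\Psi_{\rm ex})$.

Put $a_0(r)=a(r,1)$. Put $a_1(r)=\partial_za(r,1)$ for $d\ge2$, and $a_1=0$ for $d=1$. Each point of $\Omega$ spawns trajectories of unit speed in all directions $\theta$. They carry the source values

$$\sigma_0=ub,\qquad \sigma_1=iu\,\partial_t\mu_1 .$$

The component moving along $\theta$ collects what was spawned along its past trajectory:

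$$\begin{aligned}\Psi_\theta(x,t)&=-\int_0^\infty r^{d-1}e^{ir}\sum_{n=0,1}a_n(r)\,\sigma_n(x-r\theta,t-r)\,dr,\\ \Psi(x,t)&=\Psi_0(x)+\int_{S^{d-1}}\Psi_\theta(x,t)\,d\theta .\end{aligned} \tag{14}$$

The amplitude $b$ obeys Eq. (5), with

$$\mathcal R=Sb-u\Psi,\qquad T=30D,\qquad N=1+U_{\max}\int_{|y|\le D}a_*(|y|)\,dy, \tag{15}$$

where $a_*(r)=\max_{|z-1|\le1/2}|a(r,z)|$. The residual at a point thus involves only the values stored there, the incident wave, and the trajectories passing through it.

Standard Hankel function estimates show that $a_*$ is locally integrable in $\mathbb R^d$, and is $O(r^{(1-d)/2})$ at large $r$. Hence

$$N\le1+C_dU_{\max}D^{(d+1)/2}. \tag{16}$$

**Result 2.** *For every $d\ge1$, every bounded real potential of compact support and every $E>0$, conditions 1–3 hold in $L^2(\Omega)$. For all $\gamma\in(0,1]$ and $t\ge D$,*

$$\|\Psi(t)-\Psi_{\rm ex}\|_{L^2(\Omega)}\le10^4\,g^{-3/2}\exp\Big(-\frac{gt}{1024\,T}\Big)\|\Psi_0\|_{L^2(\Omega)} . \tag{17}$$

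No smoothness, sign or smallness assumption is made on $V$. Bound states, resonances and turning points are all permitted.

#### 3. Proof of convergence

Here $f=u\Psi_0/N$ and $NB(w)=S+\mathcal K(w)$, where $\mathcal K(w)$ has kernel

$$u(x)\,e^{i(1+w/T)r}\Big[a_0(r)+\frac{h_1(w)}{T}a_1(r)\Big]u(y),\qquad r=|x-y|\le D. \tag{18}$$

By Young's inequality, any kernel bounded by $c\,u(x)a_*(r)u(y)$ has operator norm at most $c(N-1)$. Cauchy's estimate gives $|a_1|\le2a_*$. Therefore, for $\operatorname{Im}w\ge-1/2$,

$$\|B\|\le e^{1/60}\Big(1+\frac2{30}\Big)<1.1,\qquad \|B'\|\le\frac{e^{1/60}}{30}\Big(1+\frac2{30}+8\Big)<\frac12 .$$

This is condition 1.

For real $z>0$, the operator with kernel $uG_zu$ has nonnegative imaginary part, because

$$\operatorname{Im}G_z(|x-y|)=\frac{\pi z^{d-2}}{2(2\pi)^d}\int_{S^{d-1}}e^{iz\theta\cdot(x-y)}\,d\theta . \tag{19}$$

Take $z=1+\xi/T$ with $|\xi|\le4$, so that $|z-1|<1/4$. For $d=1$, Eq. (18) is exactly $z\,uG_zu$, and condition 2 is immediate. For $d\ge2$, Cauchy's estimates bound the Taylor remainder:

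$$\Big|a(r,z)-a_0(r)-\frac\xi Ta_1(r)\Big|\le\frac{8\xi^2}{T^2}\,a_*(r).$$

It follows that

$$\frac{\|\mathcal K(\xi)-uG_zu\|}{N}\le\frac{8\xi^2}{T^2}+\frac{2|\xi-h_1(\xi)|}{T}.$$

Since $S$ is real and $T\ge30$, Eq. (9) gives condition 2. The $a_1$ term is included to make this difference second order in $\xi$.

Condition 3 is the usual unique solvability of the Lippmann–Schwinger equation. The kernel of $\mathcal K(0)$ is weakly singular, so this operator is compact and only injectivity is needed. If $B(0)b=0$, then $\psi=-G_1*(ub)$ satisfies $u\psi=Sb$ and solves Eq. (1). Also $\operatorname{Im}\langle b,\mathcal K(0)b\rangle=0$, so by Eq. (19) the far field of $\psi$ vanishes.

We now use two classical theorems [21]. An outgoing free wave with zero far field vanishes outside a ball (Rellich's lemma). A solution of Eq. (1) with bounded $U$ that vanishes on an open set vanishes everywhere (unique continuation). Thus $\psi=0$ and $b=0$.

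At $b=b_\infty$ the residual vanishes, so $\sigma_0=U\Psi$ and $\sigma_1=0$. Equation (14) is then the Lippmann–Schwinger equation. For $t\ge D$, Minkowski's inequality gives

$$\|\Psi(t)-\Psi_{\rm ex}\|\le U_{\max}^{1/2}\int_{|y|\le D}a_*(|y|)\Big[\|b-b_\infty\|+2\|\partial_t\mu_1\|\Big]_{t-|y|}\,dy .$$

Inserting Eq. (8), $\|f\|\le U_{\max}^{1/2}\|\Psi_0\|/N$ and the definition of $N$ yields Eq. (17). ∎

## III. ALGORITHMIC DETAILS

In odd dimensions the trajectories need not store their history. The functions $p_n(r)=r^{d-1}a_n(r)$ are then polynomials of degree at most $(d-1)/2$. Define $\Phi_j$ by the first line of Eq. (14), with $p_n$ replaced by its $j$th derivative. Then $\Phi_0=\Psi_\theta$, and integration by parts gives

$$\frac{dx}{dt}=\theta,\qquad \frac{d\Phi_j}{dt}=i\Phi_j+\Phi_{j+1}-\sum_{n=0,1}p_n^{(j)}(0)\,\sigma_n . \tag{20}$$

The chain closes after $(d+1)/2$ amplitudes. In even dimensions, each spawned trajectory instead retains its source values and its age $r$.

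For $d=1$, Eq. (20) is Eq. (4) with $U\Psi$ replaced by $\sigma_0$. The limiting components are therefore those of Ref. 5.

For $d=3$, one has $a_0=1/(4\pi r)$, $a_1=0$ and $N=1+U_{\max}D^2/2$. Each trajectory carries just two numbers:

$$\frac{d\Psi_\theta}{dt}=i\Psi_\theta+\Phi_1,\qquad \frac{d\Phi_1}{dt}=i\Phi_1-\frac{\sigma_0}{4\pi}. \tag{21}$$

The scattering amplitude is $-(4\pi)^{-1}\int e^{-i\theta\cdot y}\sigma_0(y)\,dy$. In the stationary state, this equals the integral of $e^{-i\theta\cdot x}\Phi_1$ over a plane normal to $\theta$, downstream of $\Omega$. Such planes replace the two asymptotic monitors of TP.

In every dimension the quantum potential is absent in the sense of Ref. 5: none acts on the trajectories, and none is computed. For $d=1$ and $d=3$, each wavelet $e^{ir}a_0(r)$ also has zero Bohm potential away from its source, because its amplitude is harmonic (see also Ref. 11).

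The constants $T$ and $N$ depend only on $d$, $D$ and $U_{\max}$, so convergence requires no spectral information. The choice $\gamma=1$ gives $g=\min(1,\kappa^{-2})$. If a bound $\kappa\le\kappa_*$ is available, with $\kappa_*\ge1$, then $\gamma=1/\kappa_*$ gives $g=1/\kappa_*$. Appendix A shows that this linear dependence on $\kappa$ is the best possible for Eq. (5) with a general driving vector $f$.

## IV. RESULTS

The following comparisons are analytical. No numerical calculations are reported.

### A. Square barrier in front of a step

Place steps at $x=0,\pi,2\pi$, and let $U=0,2,0,2$ from left to right. The wavenumbers are $1,i,1,i$, and Eq. (3) gives the left-incident reflection factors $-i,i,-i$. A round trip in either interior region takes time $2\pi$. It multiplies the amplitude by $\rho=e^{-2\pi}$ in the barrier, and by $1$ in the well.

Under the TP rule, let $c_n$ be the total contribution to the reflected wave from paths with $n$ round trips. The reflection monitor records the partial sums of $\sum c_n$. A step with factor $R$, backed by a structure that returns amplitude $Y$, reflects

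$$R+(1-R^2)Y\sum_{n\ge0}(-RY)^n=\frac{R+Y}{1+RY}.$$

Let $X$ mark each round trip. At the second step $Y=-iX$, so the reflection is $i(1-X)/(1+X)$. At the first step $Y$ is $\rho X$ times this quantity. Hence

$$\sum_{n\ge0}c_nX^n=-i\,\frac{1+X-\rho X(1-X)}{1+X+\rho X(1-X)}. \tag{22}$$

At $X=1$, the right side is the exact reflection amplitude, $-i$. However, the denominator equals $1$ at $X=0$ and $-2\rho$ at $X=-1$, so it has a root $X_0\in(-1,0)$. The numerator there is $2(1+X_0)\ne0$, and the other root exceeds $1$. Thus $c_n\sim CX_0^{-n}$ with $C\neq0$.

*The TP algorithm therefore diverges exponentially for this three-step potential.* By Result 1, the modified rule converges on the same trajectories.

### B. Arbitrary potentials in the large action limit

Fix $V$ and an energy window $[E_0,2E_0]$. Let $\nu=\|V\|_\infty/E_0$, and let $D_0\ge1$ be the value of $D$ at $E_0$. For a fixed physical system, $D_0\propto1/\hbar$.

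Given $0<\delta<1$, Appendix B shows that outside a set of energies of measure at most $\delta E_0$,

$$\kappa\le\kappa_*\equiv C(d,\nu)\,D_0^{(3d+1)/2}/\delta , \tag{23}$$

where $C(d,\nu)\ge1$. The exceptional set depends on $V$ and $\hbar$, but $\kappa_*$ does not depend on the shape of $V$. Taking $\gamma=1/\kappa_*$ in Eq. (17) proves the following.

**Result 3.** *For all energies in the window except a fraction $\delta$, the error of the scheme of Sec. II D is at most $\varepsilon\|\Psi_0\|_{L^2(\Omega)}$, with $0<\varepsilon<1$, as soon as*

$$\frac tD\ge30720\,\kappa_*\ln\frac{10^4\kappa_*^{3/2}}{\varepsilon}. \tag{24}$$

*At the remaining energies, convergence is still exponential.*

The number of transits across $\Omega$ is thus polynomial in $1/\hbar$ and linear in the number of digits required.

### C. Double square barrier

No bound of the form (24) holds for Eq. (4). Let $U=U_*>0$ for $L<|x|<2L$, and $U=0$ elsewhere. Start with zero amplitudes inside, and switch on a unit incident wave at $x=-2L$.

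Transform Eq. (4) with $e^{i\omega t}$ and set $z=1+\omega$. Then

$$\hat\Psi'=iz(\hat\Psi_+-\hat\Psi_-),\qquad -\hat\Psi''+zU\hat\Psi=z^2\hat\Psi. \tag{25}$$

The transmitted amplitude has transform $i/[\omega J(z)]$. Here $J$ is an element of the transfer matrix; it is entire, and vanishes when Eq. (25) has a purely outgoing solution. If the transmitted amplitude converges with error $O(e^{-\Gamma t})$, then $J$ has no zero with $\operatorname{Im}z>-\Gamma$.

Near $z=U_*/2$, put $q=\sqrt{z(U_*-z)}$ and $\phi=\arctan(q/z)$. Take the even solution $\cos zx$ in the well, and match it through the barrier to $e^{izx}$. The matching condition is

$$\sin(zL-\phi)+e^{-2qL}\,\frac{q+iz}{q-iz}\,\sin(zL+\phi)=0. \tag{26}$$

For large $L$, the first term has a real zero $z_1=U_*/2+O(1/L)$. On the circle $|z-z_1|=e^{-U_*L}$, its modulus is at least $(L/2)e^{-U_*L}$. On the same circle $q=U_*/2+O(L^{-2})$, so the second term is $O(e^{-U_*L})$. Rouché's theorem gives a root of Eq. (26) inside the circle. Consequently,

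$$\Gamma\le e^{-U_*L} \tag{27}$$

for large $L$, uniformly for $U_*$ in compact subsets of $(0,\infty)$.

Since $L\propto1/\hbar$, the asymptotic rate of Eq. (4) is exponentially small throughout any fixed energy window, even above the barriers. The slow transient may have small amplitude, so this is a limitation at high accuracy. For the same system, Result 3 gives a rate of at least $c(\nu)\,\delta/L^3$ at all but a fraction $\delta$ of the energies.

## V. SUMMARY AND CONCLUSIONS

Stationary scattering states of every bounded, compactly supported potential can be obtained exactly from straight trajectories and a local coupling rule, in any dimension. Convergence is exponential, and the guaranteed rate depends only on the size and strength of the potential and on the conditioning of the problem at the energy sought. The same relaxation law makes the TP method convergent for arbitrary multiple step potentials.

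Some limitations remain. The multidimensional trajectories have constant velocity, as in Ref. 5, and are not refracted by $V$. The results concern the continuous evolution equations, and the constants have not been optimized. No advantage in operation count over static solvers is claimed, and the cost of sampling positions and directions still grows exponentially with $d$. Discretization error, and the noncompact channel potentials of reactive scattering, are left for future work.

## APPENDIX A: THE RELAXATION ESTIMATE

### 1. Bounds on $F^{-1}$

Write $w=\xi+i\zeta$, and note that $g\le\gamma\le1$ and $g\le1/\kappa$. For $\zeta\ge-\gamma/100$, condition 1 and the definition of $h_\gamma$ give $\|F-w\|\le3.1$ and $\|F'\|\le4$. In this half-plane, therefore,

$$\|F(w)^{-1}\|\le5/|w|\qquad(|w|\ge4). \tag{A1}$$

For $\zeta\ge0$,

$$\operatorname{Im}h_\gamma(w)=\gamma\,\frac{|w|^2+\gamma\zeta}{|w|^2+\gamma^2+2\gamma\zeta}\ge\frac12\min\Big(\gamma,\frac{|w|^2}{\gamma}\Big).$$

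If also $|w|\le4$, conditions 1 and 2 give $\operatorname{Im}B(w)\ge-\frac12\min(1,\xi^2)-\zeta/2$. The term $\operatorname{Im}h_1$ compensates the first of these negative contributions. Hence

$$\operatorname{Im}F(w)\ge\frac\zeta2+\frac12\min\Big(\gamma,\frac{|w|^2}{\gamma}\Big)\qquad(\zeta\ge0,\ |w|\le4). \tag{A2}$$

For $|w|\ge1/(8\kappa)$, the right side is at least $g/128$. For $|w|\le1/(8\kappa)$ and $\zeta\ge0$, we have $\|F(w)-B(0)\|\le1/(2\kappa)$, so $\|F^{-1}\|\le2\kappa\le2/g$. Together with Eq. (A1), these bounds give $\|F^{-1}\|\le128/g$ for all $\zeta\ge0$.

Now put $\eta=g/1024$. For $-\eta\le\zeta\le0$ we have $\|F(w)-F(\xi)\|\le g/256$. A Neumann series then gives

$$\|F(w)^{-1}\|\le256/g\qquad(\zeta\ge-\eta). \tag{A3}$$

### 2. Decay in time

By Eq. (6), $db/ds$ has transform $F(w)^{-1}f$ for large $\zeta$. This function is analytic for $\zeta>-\eta$. On every horizontal line in that half-plane, Eqs. (A1) and (A3) give

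$$\frac1{2\pi}\int\|F^{-1}f\|^2\,d\xi\le\frac{8(256/g)^2+25/2}{2\pi}\|f\|^2\le\Big(\frac{290}{g}\Big)^2\|f\|^2 .$$

The Paley–Wiener theorem and uniqueness of Laplace transforms imply

$$\int_0^\infty e^{2\eta s}\Big\|\frac{db}{ds}\Big\|^2ds\le\Big(\frac{290}{g}\Big)^2\|f\|^2. \tag{A4}$$

Thus $b$ converges, and its limit is $\int_0^\infty(db/ds)\,ds=F(0)^{-1}f=b_\infty$. Moreover,

$$b_\infty-b(s)=\int_s^\infty\frac{db}{ds'}\,ds',\qquad \frac{d\mu_1}{ds}=\int_0^se^{-(s-s')}\frac{db}{ds'}\,ds' .$$

By the Cauchy–Schwarz inequality, the sum of the two norms is at most

$$\frac{290}{g}\Big[(2\eta)^{-1/2}+(2-2\eta)^{-1/2}\Big]e^{-\eta s}\|f\|\le7000\,g^{-3/2}e^{-\eta s}\|f\|.$$

This is Eq. (8). ∎

### 3. Sharpness

For $0<\zeta\le1$, Eqs. (A1) and (A2) give $\|F^{-1}\|\le2/\zeta$. Plancherel's theorem, applied to Eq. (6), then gives

$$\int_0^\infty e^{-2\zeta s}\|b\|^2\,ds\le2\|f\|^2/\zeta^3 .$$

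Suppose that $\|b-b_\infty\|\le\|b_\infty\|/2$ for all $s\ge s_0$, where $s_0\ge1$. With $\zeta=1/s_0$, the left side is at least $s_0\|b_\infty\|^2/(8e^2)$. Hence $s_0\ge\|b_\infty\|/(4e\|f\|)$. If this accuracy is to hold for every $f$, then $s_0\ge\kappa/(4e)$, whatever the value of $\gamma$.

## APPENDIX B: CONDITIONING AT MOST ENERGIES

Use the units belonging to $E_0$. Put $H=-\nabla^2+V/E_0$, $W=|V/E_0|^{1/2}$ and $\lambda=E/E_0$, and assume $V\not\equiv0$. For $\operatorname{Im}\lambda>0$, the resolvent identity gives

$$\big[S+W(-\nabla^2-\lambda)^{-1}W\big]^{-1}=S-SW(H-\lambda)^{-1}WS. \tag{B1}$$

As $\operatorname{Im}\lambda\downarrow0$, the bracket converges in norm, by Eq. (13) and Young's inequality. After a dilation, its limit is the invertible operator $NB(0)$ at energy $E$.

Let $\mathcal P$ be the spectral projector onto $H\le3$, and let $M(\lambda)=W\mathcal P(H-\lambda)^{-1}W$. For $1\le\operatorname{Re}\lambda\le2$, the rest of the spectrum contributes at most $\nu$ to the norm of Eq. (B1). Therefore

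$$\kappa/N\le1+\nu+\liminf_{\epsilon\downarrow0}\|M(\lambda+i\epsilon)\|. \tag{B2}$$

The Feynman–Kac bound $e^{-H}(x,x)\le e^\nu(4\pi)^{-d/2}$ [22], together with $\mathcal P\le e^{3-H}$, gives

$$n\equiv\operatorname{tr}(W\mathcal PW)\le e^{3+\nu}(4\pi)^{-d/2}\nu D_0^d. \tag{B3}$$

In the upper half-plane, $M$ is analytic, $\operatorname{Im}M\ge0$, and the trace norm satisfies $\|M\|_1\le n/\operatorname{Im}\lambda$.

For $Y>0$, set $Z=1-iM/Y$ and $\chi=\ln|\det Z|$. Since

$$Z^\dagger Z=1+\frac{2\operatorname{Im}M}{Y}+\frac{M^\dagger M}{Y^2}\ge1+\frac{M^\dagger M}{Y^2},$$

the determinant has no zeros. Hence $\chi$ is harmonic, and

$$\frac12\ln\Big(1+\frac{\|M\|^2}{Y^2}\Big)\le\chi(\lambda)\le\frac{\|M\|_1}{Y}\le\frac{n}{Y\operatorname{Im}\lambda}. \tag{B4}$$

Poisson's formula for the bounded harmonic function $\chi(\,\cdot+i\epsilon)$ gives

$$\frac1\pi\int_{\mathbb R}\frac{y^2}{\lambda^2+y^2}\,\chi(\lambda+i\epsilon)\,d\lambda=y\,\chi(iy+i\epsilon)\le\frac nY .$$

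Letting $y\to\infty$ yields $\int\chi(\lambda+i\epsilon)\,d\lambda\le\pi n/Y$. By Fatou's lemma and Eq. (B4), the set on which $\liminf_\epsilon\|M\|>Y$ has measure at most $2\pi n/(Y\ln2)<10n/Y$.

Choose $Y=10n/\delta$. Outside a set of $\lambda$ of measure at most $\delta$, Eq. (B2) gives $\kappa\le N(1+\nu+10n/\delta)$. Throughout the window, $D\le\sqrt2D_0$ and we may take $U_{\max}\le\nu$. Equations (16) and (B3) then yield Eq. (23). ∎

## REFERENCES

1. D. Bohm, Phys. Rev. **85**, 166 (1952).
2. C. L. Lopreore and R. E. Wyatt, Phys. Rev. Lett. **82**, 5190 (1999); R. E. Wyatt, *Quantum Dynamics with Trajectories* (Springer, New York, 2005).
3. B. Poirier, J. Chem. Phys. **121**, 4501 (2004).
4. C. Trahan and B. Poirier, J. Chem. Phys. **124**, 034115 (2006); arXiv:0802.4069.
5. C. Trahan and B. Poirier, J. Chem. Phys. **124**, 034116 (2006); arXiv:0802.4053.
6. B. Poirier, arXiv:0803.0309.
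7. B. Poirier and G. Parlant, J. Phys. Chem. A **111**, 10400 (2007).
8. B. Poirier, J. Chem. Phys. **128**, 164115 (2008); **129**, 084103 (2008).
9. H. Bremmer, Commun. Pure Appl. Math. **4**, 105 (1951); F. V. Atkinson, J. Math. Anal. Appl. **1**, 255 (1960).
10. R. Balian and C. Bloch, Ann. Phys. (N.Y.) **85**, 514 (1974).
11. G. Vattay, arXiv:2605.02621; W. Lohmiller and J.-J. Slotine, arXiv:2605.20443; C. Qi and M. B. Amaro, arXiv:2605.11252.
12. R. E. Kleinman, G. F. Roach, and P. M. van den Berg, J. Opt. Soc. Am. A **7**, 890 (1990).
13. M. Karamehmedović and F. Triki, arXiv:2610.23428; H. J. Jóźwiak, M. M. Rahman, and T. V. Tscherbul, arXiv:2601.01159.
14. G. Osnabrugge, S. Leedumrongwatthanakun, and I. M. Vellekoop, J. Comput. Phys. **322**, 113 (2016).
15. D. Appelö, F. Garcia, and O. Runborg, SIAM J. Sci. Comput. **42**, A1950 (2020); "Convergence of the WaveHoltz iteration on $\mathbb R^d$," in *Waves 2026 Book of Abstracts*, arXiv:2607.19425.
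16. E. Åkervik, L. Brandt, D. S. Henningson, J. Hœpffner, O. Marxen, and P. Schlatter, Phys. Fluids **18**, 068102 (2006).
17. M. Costabel and E. Stephan, J. Math. Anal. Appl. **106**, 367 (1985); T. von Petersdorff, Math. Methods Appl. Sci. **11**, 185 (1989).
18. A. Lechleiter and P. Monk, Numer. Methods Partial Differ. Equ. **31**, 517 (2015).
19. D. Lafontaine, E. A. Spence, and J. Wunsch, Commun. Pure Appl. Math. **74**, 2025 (2021).
20. M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker, and G. Stolz, Invent. Math. **163**, 343 (2006), and the work of S. Naboko cited there.
21. D. Colton and R. Kress, *Inverse Acoustic and Electromagnetic Scattering Theory* (Springer), Chaps. 2 and 8; for general $d$, L. Hörmander, *The Analysis of Linear Partial Differential Operators* (Springer), Chaps. XIV and XVII.
22. B. Simon, Bull. Am. Math. Soc. **7**, 447 (1982).
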